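\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}
\newtheorem{defn}[prop]{Definition}
\newtheorem{lm}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newenvironment{pf}[1][Proof]{\begin{trivlist}\item[]\textbf{#1.}}
  {\hspace*{\fill}$\square$\end{trivlist}}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fs}{\mathbf{s}}
\newcommand{\Ht}{\mathrm{ht}}
\newcommand{\GHP}{d_{\mathrm{GHP}}}

\begin{document}

\title{Regenerative tree growth: convergence by coupling and contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Pitman, Rizzolo and Winkel showed that regenerative tree growth processes have
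self-similar fragmentation trees as Gromov-Hausdorff-Prokhorov scaling limits,
under two conditions on the dislocation measure $\kappa$. Their proof rests on
the invariance principles of Haas and Miermont for Markov branching trees and
for non-increasing Markov chains. We give a short proof, under the same
hypotheses, that uses neither. A single Poisson process with intensity $\kappa$
drives one branch of the discrete tree and one branch of the limit. Each subtree
off the discrete branch has at most half of the leaves, so the distance between
the two trees satisfies a contracting recursion. No tightness argument and no
finite-dimensional marginals are needed. The same coupling gives the scaling
limit of the residual mass process.

\emph{AMS 2000 subject classifications: 60J80, 60F17.}
\end{abstract}

\section{Introduction to regenerative tree growth and its limits}

Let $\cT_n$ be a random rooted tree with leaves labelled by
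$[n]=\{1,\ldots,n\}$, a root of degree 1 and no vertex of degree 2. For
$n\ge2$, the label sets of the subtrees above the neighbour of the root form a
partition $\Pi_n$ of $[n]$, the \emph{first split}. We write $p_n$ for its law.
Each of these subtrees is rooted at that neighbour. Blocks of partitions are
listed by increasing least element.

\begin{defn}[\cite{PRW}]\label{def}\rm The sequence $(\cT_n,n\ge1)$ is a
\emph{regenerative tree growth process} if deleting leaf $n+1$ from $\cT_{n+1}$
always gives $\cT_n$, and if, given $\Pi_n=(B_1,\ldots,B_k)$, the subtrees of
the first split, relabelled increasingly, are independent with the laws of
$\cT_{\#B_1},\ldots,\cT_{\#B_k}$.
\end{defn}

Such processes are specified by \emph{growth rules}. Given
$\Pi_n=\pi=(B_1,\ldots,B_k)$, leaf $n+1$ is attached to a new vertex on the root
edge with a probability $g_n(0)$ not depending on $\pi$. It is attached to the
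first branch point with probability $g_n(\pi,k+1)$. With probability
$g_n(\pi,i)$, $i\le k$, it is passed to the $i$th subtree, where the rule is
applied afresh. In the last two cases we write $\pi^{+i}$, $i\le k+1$, for the
new first split.

Let $\cP$ be the set of partitions of $\bN$, let $\Gamma^{[n]}$ be the
restriction of $\Gamma\in\cP$ to $[n]$, and put
$\cP^\pi=\{\Gamma\colon\Gamma^{[n]}=\pi\}$. For a measure $\kappa$ on $\cP$, set
$\lambda_n=\kappa(\Gamma\mbox{ splits }[n])$. This sequence is non-decreasing,
with $\lambda_0=\lambda_1=0$. We call $\kappa$ a \emph{dislocation measure} if it
does not charge the one-block partition $1_\bN$ and $0<\lambda_n<\infty$ for
$n\ge2$. It is \emph{associated} with a growth rule if, for $n\ge2$ and all
non-trivial partitions $\pi$ of $[n]$,
\begin{equation}\label{gk}
g_n(0)=1-\frac{\lambda_n}{\lambda_{n+1}},\qquad
\kappa(\cP^\pi)\,g_n(\pi,i)=\frac{\lambda_n}{\lambda_{n+1}}\,
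\kappa(\cP^{\pi^{+i}}).
\end{equation}
The next three theorems are due to Pitman, Rizzolo and Winkel
\cite[Theorems 3--5]{PRW}; we use the numbering of the arXiv version.

\begin{thm}\label{thmkappa}
{\rm(i)} A growth rule with $g_n(0)<1$ for all $n\ge2$ is associated with exactly
one dislocation measure having $\lambda_2=1$.
{\rm(ii)} Every dislocation measure is associated with such a rule.
In both cases the rule generates a regenerative tree growth process with
$p_n(\pi)=\kappa(\cP^\pi)/\lambda_n$.
\end{thm}

Write $|\Gamma^{[n]}|^\downarrow$ for the block sizes of $\Gamma^{[n]}$, divided
by $n$, ranked decreasingly and padded with zeros. Write $|\Gamma|^\downarrow$
for its coordinatewise limit, if there is one. Let $\cS^\downarrow_1$ be the set
of non-increasing non-negative sequences with sum 1. Let $\cT_n^\circ$ be $\cT_n$
without labels, with the graph metric and the uniform probability measure on its
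leaves. The main theorem is the following.

\begin{thm}\label{thmtree}
Consider a regenerative tree growth process with dislocation measure $\kappa$,
where $\lambda_n=n^\gamma\ell(n)$ with $\gamma>0$ and $\ell$ slowly varying.
Suppose that $|\Gamma|^\downarrow$ exists in
$\cS^\downarrow_1\setminus\{(1,0,\ldots)\}$ for $\kappa$-a.e.\ $\Gamma$, that the
image $\nu$ of $\kappa$ under $\Gamma\mapsto|\Gamma|^\downarrow$ satisfies
$\int(1-s_1)\nu(d\fs)<\infty$, and that
\begin{equation}\label{condtree}
\int_\cP\left(|\Gamma^{[n]}|^\downarrow_1-|\Gamma|^\downarrow_1\right)
\kappa(d\Gamma)\longrightarrow0 .
\end{equation}
Then $\cT_n^\circ/\lambda_n$ converges in distribution to the self-similar
fragmentation tree $\cT_{\gamma,\nu}$, for the rooted Gromov-Hausdorff-Prokhorov
(GHP) topology.
\end{thm}

Its companion concerns the \emph{residual mass process} $(X^{(n)}_k,k\ge0)$.
This process lists the sizes $n,\#\Pi_{n,1},\ldots,1$ of the successive subtrees
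of $\cT_n$ that contain leaf 1, and is $0$ from the next step $\zeta_n$ onwards.
Put $|\Gamma_1^{[n]}|=\#(\Gamma_1\cap[n])/n$, with limit $|\Gamma_1|$.

\begin{thm}\label{thmmass}
Let $\lambda_n=n^\gamma\ell(n)$ as above. Suppose that $|\Gamma_1|$ exists in
$(0,1)$ $\kappa$-a.e., that $\int(1-|\Gamma_1|)\,d\kappa<\infty$, and that
$\int(|\Gamma_1^{[n]}|-|\Gamma_1|)\,d\kappa\to0$. Let $\xi$ be a driftless
subordinator whose L\'evy measure is the image of $\kappa$ under
$-\log|\Gamma_1|$. Let $X$ equal $e^{-\xi_t}$ at time
$\int_0^te^{-\gamma\xi_u}du$, and $0$ from
$\zeta=\int_0^\infty e^{-\gamma\xi_u}du$ onwards. Then
\[\Big(\big(X^{(n)}_{\lfloor\lambda_nr\rfloor}/n,\ r\ge0\big),\
\zeta_n/\lambda_n\Big)\longrightarrow(X,\zeta)\]
in distribution, with the Skorohod topology on paths. If moreover
$|\Gamma|^\downarrow$ exists in $\cS^\downarrow_1$ $\kappa$-a.e., then all
hypotheses of Theorem \ref{thmtree} hold.
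\end{thm}
(In the last sentence, the condition that $|\Gamma|^\downarrow$ sums to 1 is
implicit in \cite{PRW}, where it is part of the definition of
$\cT_{\gamma,\nu}$.)

In \cite{PRW}, Theorem \ref{thmtree} is obtained by checking the hypothesis of
Haas and Miermont's theorem on Markov branching trees \cite[Theorem 5]{HM12}, and
that theorem carries the weight. Its proof starts from an invariance principle
for non-increasing Markov chains \cite{HM11}, which gives the height of a typical
leaf. It then establishes convergence of the subtrees spanned by $k$ random
leaves, proves tightness from a tail bound for the height of the whole tree, and
finally incorporates the measures. See \cite[Section 4.4]{Haas} for an outline.
The exchangeable case \cite{HMPW} also goes through marginals and tightness.

We replace all of this by two observations.
\begin{itemize}
\item The measure $\kappa$ already couples the splits of all sizes. Run a Poisson
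process of partitions $\Gamma$, split a block of size $m$ by $\Gamma^{[m]}$ and a
continuous mass by $|\Gamma|^\downarrow$, and keep a largest piece each time.
Condition (\ref{condtree}) then says that the two branches so obtained stay
close.
\item The pieces left behind have sizes $n_j\le n/2$. For large $q$, the $L^q$
distances $w_n$ between $\cT_n^\circ$ and $\lambda_n\cT_{\gamma,\nu}$ satisfy
$w_n\le(\bE\sum_jw_{n_j}^q)^{1/q}+o(\lambda_n)$, and this forces
$w_n=o(\lambda_n)$.
\end{itemize}
From the literature we need only the construction of $\cT_{\gamma,\nu}$ and
textbook facts on Poisson processes, martingales and regular variation. The
Poisson construction goes back to Bertoin \cite{Ber} and, for non-exchangeable
$\kappa$, to \cite[Theorem 10]{PRW}. The closest precedent for the recursion is
Rembart and Winkel's fixed-point construction of continuum trees \cite{RW}.
Section \ref{related} gives further credits.

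Section \ref{laws} proves Theorem \ref{thmkappa} by writing $\kappa$ down.
Section \ref{background} collects what we use about trees. Theorem \ref{thmtree}
is proved in Section \ref{limits}, and Theorem \ref{thmmass} is read off in
Section \ref{masses}. The appendix checks a decomposition of the limit tree.

\section{Laws of the first split}\label{laws}

\begin{pf}[Proof of Theorem \ref{thmkappa}]
(i) The first equation in (\ref{gk}) determines $(\lambda_n)$ from $\lambda_2=1$.
The sets $\cP^{([j],\{j+1\})}$, $j\ge1$, partition $\cP\setminus\{1_\bN\}$ and
must have masses $\lambda_{j+1}-\lambda_j$. The second equation says that on each
of them, $(\Gamma^{[n]},n>j)$ is a Markov chain that moves from $\pi$ to
$\pi^{+i}$ with probability $g_n(\pi,i)/(1-g_n(0))$. Let $Q_j$ be the law on
$\cP$ of this chain, started from $([j],\{j+1\})$. The one and only solution is
therefore
\[\kappa=\sum_{j\ge1}(\lambda_{j+1}-\lambda_j)\,Q_j .\]
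(ii) Since $\cP^\pi$ is the disjoint union of the $\cP^{\pi^{+i}}$, the numbers
defined by (\ref{gk}) sum to 1. When $\kappa(\cP^\pi)=0$, choose any
$g_n(\pi,i)\ge0$ with the right sum.

The regenerative property follows by induction. The event
$\{\Pi_{n+1}=([n],\{n+1\})\}$ is independent of $\cT_n$. On
$\{\Pi_{n+1}=\pi^{+i}\}$ we have $\Pi_n=\pi$, the choice of $i$ did not look at
the subtrees, and either one subtree has grown by the rule or a single edge has
been added. Finally, $p_{n+1}([n],\{n+1\})=g_n(0)$ and
$p_{n+1}(\pi^{+i})=p_n(\pi)g_n(\pi,i)$. By (\ref{gk}),
$\kappa(\cP^\pi)/\lambda_n$ obeys the same recursion, and it agrees with $p_n$
for $n=2$.
\end{pf}

\section{Background}\label{background}

\subsection{Distances between trees}

A \emph{tree} $T$ is now a compact $\bR$-tree with a root and a probability
measure. Its height is $\Ht(T)$, and $aT$ is $T$ with distances multiplied by
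$a\ge0$. We fill in the edges of $\cT_n^\circ$ with unit segments, which moves
$\cT_n^\circ/\lambda_n$ by at most $1/\lambda_n$. We let $\cT_0^\circ$ be a
point.

Recall that $\GHP(S,T)$ is the infimum, over isometric embeddings in a metric
space $(E,\delta)$, of the largest of three numbers: the distance between the
roots, the Hausdorff distance $\delta_H$, and the Prokhorov distance. We use the
variant
\[D(S,T)=\inf\ \max\Big\{\delta_H(S,T),\ \int\delta\,d\chi\Big\},\]
where the embeddings send both roots to the same point and $\chi$ is a coupling
of the two measures. Gluing two ambient spaces along a common tree gives the
triangle inequality for $D$. Clearly $D(aS,aT)=aD(S,T)$, and Markov's inequality
gives
\begin{equation}\label{DGHP}\GHP\le\max\{D,\sqrt D\}.\end{equation}
Also $D\le(2+\Ht(S)+\Ht(T))\GHP$: embed in a Banach space, translate one root
onto the other, and use Strassen's coupling. So $D$ is continuous, hence
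measurable.

Take $L\ge0$, countably many points $h_j\in[0,L]$, weights $x_j\ge0$ with
$\sum_jx_j\le1$, and trees $T_j$ with measures $\mu_j$ and heights tending to 0.
Let $G(L;h_j,x_j,T_j)$ be the segment $[0,L]$, rooted at $0$, with each $T_j$
attached by its root at $h_j$. Its measure is $\sum_jx_j\mu_j$, with any
remaining mass placed at $L$.

\begin{lm}\label{graft}
{\rm(a)} $D\big(G(L;h_j,x_j,S_j),G(L;h_j,x_j,T_j)\big)\le\sup_jD(S_j,T_j)$.

{\rm(b)} If $G=G(L;h_j,x_j,a_jT_j)$ with $\sum_jx_j=1$, and
$G'=G(L';h'_j,x'_j,a'_jT_j)$, then
$D(G,G')\le4\alpha+4\beta+2\theta\,\Ht(G)$, where
\[\alpha=|L-L'|\vee\sup_j|h_j-h_j'|,\qquad
\beta=\sup_j|a_j-a_j'|\,\Ht(T_j),\qquad\theta=\sum_j(x_j-x_j')^+ .\]
\end{lm}
\begin{pf}
(a) Attach to $[0,L]$ nearly optimal ambient spaces for the pairs $(S_j,T_j)$,
and mix the couplings with weights $x_j$.

(b) Let $R\subset G\times G'$ pair each point of each $T_j$ with itself, and pair
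$y\in[0,L]$ with $y'\in[0,L']$ whenever $|y-y'|\le\alpha$. Every point has a
partner, the roots $\rho,\rho'$ are paired, and
$|d(u,v)-d'(u',v')|\le2\alpha+2\beta$ for $(u,u'),(v,v')\in R$. The maps
\[u\mapsto\big(d(u,v)-d(\rho,v)\big)_{(v,v')\in R},\qquad
u'\mapsto\big(d'(u',v')-d'(\rho',v')\big)_{(v,v')\in R}\]
embed $G$ and $G'$ isometrically in $\ell^\infty(R)$ and send both roots to $0$.
Partners end up within $4\alpha+4\beta$ of each other, so any $u$ and $u'$ are
within $4\alpha+4\beta+2\Ht(G)$. Couple the mass $\sum_j(x_j\wedge x_j')\mu_j$
with itself along $R$, and the remaining mass $\theta$ arbitrarily.
\end{pf}

\subsection{Self-similar fragmentation trees}

Let $\nu$ be a measure on $\cS_1^\downarrow\setminus\{(1,0,\ldots)\}$ with
$0<\int(1-s_1)\nu(d\fs)<\infty$. Let $\kappa_\fs$ be the law of the partition of
$\bN$ into colour classes when each integer independently gets colour $i$ with
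probability $s_i$, and put $\kappa_\nu=\int\kappa_\fs\,\nu(d\fs)$. The
\emph{homogeneous fragmentation} $\Pi$ \cite[Section 3.1]{Ber} is the
exchangeable $\cP$-valued process, started from $1_\bN$, whose restriction to
each $[n]$ is the following Markov chain: each block $B$ is replaced by a
non-trivial partition $\pi$ of $B$ at rate $\kappa_\nu(\Gamma|_B=\pi)$.

Let $F_k(t)$ be the asymptotic frequency of the block of $\Pi(t)$ containing $k$.
Let $\tau_{kl}$ be the time when $k$ and $l$ are separated, with
$\tau_{kk}=\infty$. Haas and Miermont \cite[Section 2]{HM04} construct
$\cT_{\gamma,\nu}=\cT(\Pi)$ as the completion of the $\bR$-tree spanned by a root
and leaves $1,2,\ldots$, where the paths from the root to $k$ and to $l$ share a
segment of length $\int_0^{\tau_{kl}}F_k(t)^\gamma dt$. This tree is a.s.\
compact, and its measure is the a.s.\ weak limit of the empirical measures of the
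leaves.

We need its decomposition along the branch that always enters a largest subtree.
Let $(t,\fs(t))$ be the atoms of a Poisson process with intensity
$dt\,\nu(d\fs)$. Throughout, $j=(t,i)$ ranges over pairs of an atom time $t$ and
an integer $i\ge2$, enumerated in any measurable way. Put
\begin{equation}\label{spine}
Y(t)=\prod_{u\le t}s_1(u),\qquad H(t)=\int_0^tY(u)^\gamma du,\qquad
t_j=t,\qquad x_j=Y(t-)s_i(t).
\end{equation}

\begin{lm}\label{spinal}
We have $\sum_jx_j=1$ a.s. If the $\cT^{(j)}$ are independent copies of
$\cT_{\gamma,\nu}$, independent of the Poisson process, then
$G\big(H(\infty);H(t_j),x_j,x_j^\gamma\cT^{(j)}\big)$ has the law of
$\cT_{\gamma,\nu}$. All moments of $\Ht(\cT_{\gamma,\nu})$ are finite.
\end{lm}
Statements of this kind are well known \cite{HPW,RW,BCR}. Appendix \ref{app}
derives this one from the construction just recalled.

\section{Scaling limits by coupling and contraction}\label{limits}

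\subsection{One branch}

To treat Theorems \ref{thmtree} and \ref{thmmass} together, let
\[(f_m,f)=\big(|\Gamma^{[m]}|^\downarrow_1,\,|\Gamma|^\downarrow_1\big)
\qquad\mbox{or}\qquad(f_m,f)=\big(|\Gamma^{[m]}_1|,\,|\Gamma_1|\big),\]
respectively. In both cases $mf_m\in[m]$, and $f_m<1$ exactly when $\Gamma$
splits $[m]$. Also $f_m\to f\in(0,1)$ $\kappa$-a.e., and
$\int(1-f)\,d\kappa<\infty$. We first recover the equivalent forms of the
hypothesis that are added in \cite[Theorems 26 and 28]{PRW}.

\begin{lm}\label{scheffe}
Let $Z_m=|\Gamma^{[m]}|^\downarrow$ in the first case and $Z_m=f_m$ in the
second, with limit $Z$. The following are equivalent.
\begin{enumerate}
\item[\rm(i)] $\int(1-f_m)\phi(Z_m)\,d\kappa\to\int(1-f)\phi(Z)\,d\kappa$ for all
bounded continuous $\phi$;
\item[\rm(ii)] $\int(f_m-f)\,d\kappa\to0$;
\item[\rm(iii)] $\delta_m:=\int|f_m-f|\,d\kappa\to0$.
\end{enumerate}
\end{lm}
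\begin{pf}
Taking $\phi=1$ in (i) gives (ii). Scheff\'e's argument gives (iii) from (ii): we
have $|f_m-f|=2(f_m-f)^+-(f_m-f)$, and $(f_m-f)^+$ is dominated by $1-f$. Under
(iii), replace $1-f_m$ by $1-f$ in (i), at a cost of at most
$\|\phi\|_\infty\delta_m$, and use dominated convergence.
\end{pf}

From now on, assume (ii) and $\lambda_n=n^\gamma\ell(n)$, and fix $q>1+1/\gamma$.
We write $\|\cdot\|_q$ for the $L^q(\bP)$ norm and $C$ for constants that depend
only on $\kappa$ and $q$. The uniform convergence theorem and Potter's bounds
\cite[Theorems 1.5.2 and 1.5.6]{BGT}, together with $\lambda_0=\lambda_1=0$, give
\begin{equation}\label{rv}
\max_{0\le m\le n}\Big|\frac{\lambda_m}{\lambda_n}-\Big(\frac mn\Big)^\gamma\Big|
\longrightarrow0,\qquad
\Big(\frac{\lambda_m}{\lambda_n}\Big)^{q-1}\le C\,\frac{(m-1)^+}{n}
\quad(0\le m\le n,\ n\ge2).
\end{equation}

Let $(t,\Gamma(t))$ be the atoms of a Poisson process with intensity
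$dt\,\kappa(d\Gamma)$. Start $N_n$ at $n$, and at each atom move it from
$m=N_n(t-)$ to $mf_m(\Gamma(t))$. This is a non-increasing Markov chain that
leaves state $m$ at rate $\lambda_m$ and is absorbed at 1. Let $J_n(t)<n$ be its
number of jumps in $[0,t]$. The continuous counterparts of $N_n$ and $J_n$ are
\[Y(t)=\prod_{u\le t}f(\Gamma(u)),\qquad H(t)=\int_0^tY(u)^\gamma du .\]
Since $f>0$ and $0<\int(1-f)\,d\kappa<\infty$, the process $Y$ stays positive and
decreases to $0$.

\begin{prop}\label{branch}
{\rm(a)} $\sup_{t\ge0}|N_n(t)/n-Y(t)|\to0$ in probability.

{\rm(b)} $\sup_{t\ge0}|J_n(t)/\lambda_n-H(t)|\to0$ in $L^q$.
\end{prop}
\begin{pf}
(a) Both $N_n(t)/n$ and $Y(t)$ are products over the atoms up to time $t$, with
factors in $[0,1]$. Exchanging the factors one at a time gives
\[\sup_{t\le r}\Big|\frac{N_n(t)}n-Y(t)\Big|\le
\sum_{u\le r}\frac{N_n(u-)}n\,\big|f_{N_n(u-)}(\Gamma(u))-f(\Gamma(u))\big| .\]
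By the compensation formula, the right-hand side has mean at most
$r\max_{m\le n}m\delta_m/n$, which tends to $0$ by Lemma \ref{scheffe}. As both
processes are non-negative and non-increasing, and $Y(r)\to0$ as $r\to\infty$,
the convergence is uniform on $[0,\infty)$.

(b) The numbers $\int(1-f_m)\,d\kappa$, $m\ge2$, are positive and have the
positive limit $\int(1-f)\,d\kappa$. So their infimum $c$ is positive. In state
$m$, the chain decreases at mean rate $m\int(1-f_m)\,d\kappa\ge c(m-1)$. Hence
\begin{equation}\label{decay}
\bE[N_n(t)-1]\le ne^{-ct},\qquad\mbox{and also}\qquad
\bE Y(t)=e^{-t\int(1-f)d\kappa}\le e^{-ct}.
\end{equation}
The variables $\lambda_{N_n(t)}/\lambda_n$ and $Y(t)^\gamma$ lie in $[0,1]$. By
(\ref{rv}) and (\ref{decay}), their $L^q$ norms are at most $Ce^{-ct/q}$. By
(\ref{rv}) and (a), their difference tends to $0$ in probability, hence in $L^q$.
Put $I_n(t)=\int_0^t\lambda_{N_n(u)}du$. Minkowski's inequality and dominated
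convergence give $\|I_n(\infty)\|_q\le C\lambda_n$ and
\[\Big\|\sup_t\Big|\frac{I_n(t)}{\lambda_n}-H(t)\Big|\Big\|_q\le
\int_0^\infty\Big\|\frac{\lambda_{N_n(u)}}{\lambda_n}-Y(u)^\gamma\Big\|_q\,du
\longrightarrow0 .\]
Finally, $J_n-I_n$ is a martingale with quadratic variation $J_n$. By the
Burkholder-Davis-Gundy inequality \cite[Theorem 26.12]{Kal}, the finite number
$z_n=\|\sup_t|J_n(t)-I_n(t)|\|_q$ satisfies
$z_n^2\le C\|J_n(\infty)\|_q\le C(\lambda_n+z_n)$. So
$z_n=O(\sqrt{\lambda_n})=o(\lambda_n)$.
\end{pf}

\subsection{The whole tree}

Now assume the hypotheses of Theorem \ref{thmtree} and take the first choice of
$(f_m,f)$. The points $\fs(t)=|\Gamma(t)|^\downarrow$ form a Poisson process with
intensity $dt\,\nu(d\fs)$, so $Y$ and $H$ are as in (\ref{spine}). For $j=(t,i)$,
the discrete counterpart of the mass $x_j$ is
\[n_j=m\,\big|\Gamma(t)^{[m]}\big|^\downarrow_i,\qquad\mbox{where }m=N_n(t-).\]
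These are the sizes of the blocks that $N_n$ leaves behind. Because it keeps a
largest block,
\begin{equation}\label{half} n_j\le n/2,\qquad\sum_jn_j=n-1 .\end{equation}

\begin{lm}\label{weights}
Let $\theta_n=\sum_j(x_j-n_j/n)^+$. Then $\sup_j|x_j-n_j/n|\le\theta_n\le1$ and
$\bE\theta_n\to0$.
\end{lm}
\begin{pf}
The inequalities hold because $\sum_jn_j/n<1=\sum_jx_j$. By the compensation
formula,
\[\bE\theta_n=\int_0^\infty dt\int_\cP\kappa(d\Gamma)\sum_{i\ge2}
\bE\Big[\Big(Y(t)\,|\Gamma|^\downarrow_i-\frac{N_n(t)}n\,
\big|\Gamma^{[N_n(t)]}\big|^\downarrow_i\Big)^+\Big].\]
For fixed $t$ we have $N_n(t)/n\to Y(t)>0$ in probability, so $N_n(t)\to\infty$
in probability. Hence the expectation tends to $0$ for each $i$ and
$\kappa$-a.e.\ $\Gamma$. It is at most $e^{-ct}|\Gamma|^\downarrow_i$, and this
bound is integrable since
$\sum_{i\ge2}|\Gamma|^\downarrow_i=1-|\Gamma|^\downarrow_1$.
\end{pf}

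In view of (\ref{DGHP}) and the homogeneity of $D$, Theorem \ref{thmtree} follows
from the next statement.

\begin{thm}\label{coupling}
Under the hypotheses of Theorem \ref{thmtree}, each $\cT_n^\circ$ can be coupled
with a copy $\cT$ of $\cT_{\gamma,\nu}$ in such a way that
$w_n:=\|D(\cT_n^\circ,\lambda_n\cT)\|_q=o(\lambda_n)$.
\end{thm}
\begin{pf}
\emph{The coupling.} We proceed by induction on $n$. The trees $\cT_0^\circ$ and
$\cT_1^\circ$ are deterministic, with $w_0=0$ and $w_1=1$. Let $n\ge2$. Given the
Poisson process, take independent pairs $(\cR^{(j)},\cT^{(j)})$, where the $j$th
pair follows the coupling of $\cT^\circ_{n_j}$ and $\cT_{\gamma,\nu}$ already
constructed. Define
\begin{align*}
\cT_n^\circ&=G\big(J_n(\infty)+1;\ J_n(t_j),\ n_j/n,\ \cR^{(j)}\big),\\
\cU_n&=G\big(J_n(\infty)+1;\ J_n(t_j),\ n_j/n,\ \lambda_{n_j}\cT^{(j)}\big),\\
\cT&=G\big(H(\infty);\ H(t_j),\ x_j,\ x_j^\gamma\cT^{(j)}\big).
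\end{align*}
The first tree has the right law. Indeed, the atom that makes $N_n$ leave state
$m$ induces on $[m]$ a partition with law $\kappa(\cP^\pi)/\lambda_m=p_m(\pi)$.
By Definition \ref{def} and the strong Markov property, the successive jumps of
$N_n$ therefore describe the successive branch points on a path that always
enters a largest subtree. This path ends in a leaf, which carries the remaining
mass $1/n$. The third tree has the right law by Lemma \ref{spinal}, because the
conditional law of the family $(\cT^{(j)})$ does not depend on the Poisson
process.

\emph{Changing the branch.} We claim that
$\varepsilon_n:=\|D(\cU_n/\lambda_n,\cT)\|_q$ is finite and tends to $0$. Put
$e_j=|\lambda_{n_j}/\lambda_n-x_j^\gamma|\le1$. By Lemma \ref{graft}(b),
\[D(\cU_n/\lambda_n,\cT)\le
\frac4{\lambda_n}+4\sup_t\Big|\frac{J_n(t)}{\lambda_n}-H(t)\Big|
+4\sup_je_j\Ht(\cT^{(j)})+2\theta_n\Ht(\cT).\]
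The first two terms tend to $0$ in $L^q$, by Proposition \ref{branch}(b). So does
the last, by Lemmas \ref{spinal} and \ref{weights} and the Cauchy-Schwarz
inequality. For the third, (\ref{rv}) gives
$\sum_je_j^{q-1}\le\sum_j(Cn_j/n+x_j)\le C+1$, whence
\[\bE\sup_j\big(e_j\Ht(\cT^{(j)})\big)^q\le
\bE\big[\Ht(\cT)^q\big]\,\bE\sum_je_j^q\le C\,\bE\sup_je_j .\]
This tends to $0$ by Lemma \ref{weights} and the first part of (\ref{rv}).

\emph{Changing the subtrees.} By Lemma \ref{graft}(a),
$D(\cT_n^\circ,\cU_n)^q\le\sum_jD(\cR^{(j)},\lambda_{n_j}\cT^{(j)})^q$. Condition
on the Poisson process and use the triangle inequality to get
\begin{equation}\label{rec}
w_n\le\Big(\bE\sum_jw_{n_j}^q\Big)^{1/q}+\varepsilon_n\lambda_n .
\end{equation}

\emph{The contraction.} By (\ref{rec}), all $w_n$ are finite. Put
$u_k=\max_{1\le m\le2^k}m^{-1/q}w_m$ and $b_k=2^{-k/q}\lambda_{2^k}$. If
$2^{k-1}<n\le2^k$, then (\ref{half}) gives $\sum_jw_{n_j}^q\le nu_{k-1}^q$, so
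(\ref{rec}) yields $n^{-1/q}w_n\le u_{k-1}+2\varepsilon_nb_k$. Hence
\[\frac{u_k}{b_k}\le\frac{b_{k-1}}{b_k}\cdot\frac{u_{k-1}}{b_{k-1}}+o(1),
\qquad\mbox{where}\quad\frac{b_{k-1}}{b_k}\longrightarrow2^{1/q-\gamma}<1 .\]
Therefore $u_k/b_k\to0$. For $n$ and $k$ as above,
$w_n\le2^{k/q}u_k\le(u_k/b_k)\lambda_{2n}=o(\lambda_n)$.
\end{pf}

\section{Residual mass processes}\label{masses}

\begin{pf}[Proof of Theorem \ref{thmmass}]
Take $f_m=|\Gamma_1^{[m]}|$. By Definition \ref{def}, we can realise
$X^{(n)}_0,\ldots,X^{(n)}_{\zeta_n-1}$ as the successive states of $N_n$, with
$\zeta_n=J_n(\infty)+1$. We can also take $\xi=-\log Y$, so that $X_{H(t)}=Y(t)$
and $\zeta=H(\infty)$.

Let $K_n\colon[0,\infty]\to[0,\zeta_n]$ be an increasing homeomorphism that sends
the $k$th jump time of $N_n$ to $k$. Then $\lfloor K_n\rfloor=J_n$ on
$[0,\infty)$. The time change $\varphi_n=\lambda_n^{-1}K_n\circ H^{-1}$ maps
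$[0,\zeta]$ onto $[0,\zeta_n/\lambda_n]$, and we extend it with slope 1. Then
\[\sup_r|\varphi_n(r)-r|\le\frac1{\lambda_n}
+\sup_t\Big|\frac{J_n(t)}{\lambda_n}-H(t)\Big|,\qquad
\sup_r\Big|\frac{X^{(n)}_{\lfloor\lambda_n\varphi_n(r)\rfloor}}n-X_r\Big|
=\sup_t\Big|\frac{N_n(t)}n-Y(t)\Big| .\]
Both tend to $0$ in probability by Proposition \ref{branch}. This gives the
Skorohod convergence, jointly with $\zeta_n/\lambda_n=\varphi_n(\zeta)\to\zeta$.

For the last assertion, $f\le|\Gamma|^\downarrow_1\le f\vee(1-f)<1$ gives the
conditions on $\nu$. Moreover $0\le1-|\Gamma^{[n]}|^\downarrow_1\le1-f_n$, and
the right-hand side converges in $L^1(\kappa)$ by Lemma \ref{scheffe}. So
(\ref{condtree}) follows from the generalised dominated convergence theorem.
\end{pf}

\section{Related work and limitations}\label{related}

The contraction method for random recursive structures goes back to R\"osler
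\cite{Ros}. It has been used to construct and characterise continuum trees in
\cite{AG,BS,RW}. In particular, Rembart and Winkel \cite{RW} graft rescaled trees
onto a segment and obtain a contraction in an $L^q$ Wasserstein distance, and
(\ref{rec}) is a discrete, perturbed form of their estimate. Combining Hausdorff
and transport distances, as $D$ does, is also standard \cite[Chapter 27]{Vil}.

Following the locally largest fragment is a familiar device for
growth-fragmentations \cite{BCK,Dad}. Bertoin, Curien and Riera \cite{BCR} use
decompositions into branches to prove invariance principles for a much larger
class of trees, and S\'enizergues \cite{Sen} uses them for several growth models.
Curien, Fleurat and Twigt \cite{CFT} couple continuum trees of different sizes by
driving their branches with the same jumps. What we add is the use of $\kappa$ to
couple a discrete branch with its limit, precisely enough for (\ref{rec}) to give
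the whole theorem.

The results of \cite{HM11,HM12} also cover families that are not consistent in
$n$, which we have not treated. Our couplings are made separately for each $n$,
so they do not answer the question in \cite[Section 7]{PRW} about convergence in
probability along the growth process itself.

\appendix
\section{Proof of Lemma \ref{spinal}}\label{app}

At each atom $(t,\fs(t))$, let each $k\in\bN$ independently draw colour $i$ with
probability $s_i(t)$. By the marking theorem, the partitions $\Xi(t)$ into colour
classes form a Poisson process with intensity $dt\,\kappa_\nu$. The integer $k$
draws a colour other than 1 at the finite positive rate $\int(1-s_1)\nu(d\fs)$.
Let $j(k)=(t,i)$ record the time and colour of its first such draw. Given the
atoms, the $j(k)$ are independent and equal $j$ with probability $x_j$. So
$\sum_jx_j=1$, and $B_j=\{k\colon j(k)=j\}$ has asymptotic frequency $x_j$.

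Take independent copies $\Pi^{(j)}$ of $\Pi$. When $x_j>0$, carry $\Pi^{(j)}$ to
$B_j$ by the increasing bijection; otherwise $B_j$ is empty. Let $\Pi'(t)$
consist of the \emph{marked} block $\bigcup_{t_j>t}B_j$ and of the blocks of
$\Pi^{(j)}(t-t_j)$ for $t_j\le t$. Within $[n]$, the marked block is split by the
$\Xi(t)$ and the other blocks by the $\Pi^{(j)}$. So the restriction of $\Pi'$ to
$[n]$, together with the mark if it is still present, is a Markov chain in which
every block $B$ splits into $\pi$ at rate $\kappa_\nu(\Gamma|_B=\pi)$. These
rates do not depend on the mark, so $\Pi'$ has the law of $\Pi$.

By the law of large numbers, the block of $k\in B_j$ has frequency $Y(t)$ for
$t<t_j$. Afterwards its frequency is $x_j$ times the corresponding frequency in
$\Pi^{(j)}(t-t_j)$. Integers in distinct sets $B_j$ and $B_{j'}$ separate at time
$t_j\wedge t_{j'}$. Hence, in $\cT(\Pi')$, the leaves in $B_j$ generate
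$x_j^\gamma\cT(\Pi^{(j)})$, attached at height $H(t_j)$ to one common branch.
This branch has length $H(\infty)$, since the $t_j$ with $x_j>0$ are unbounded.
The empirical measures converge to the mixture of the subtree measures with
weights $x_j$. Thus $\cT(\Pi')$ is the tree in the statement.

Finally, by exchangeability, the sum of the squared block frequencies of $\Pi(t)$
has mean $\bP(\tau_{12}>t)=e^{-bt}$, where $b=\int(1-\sum_is_i^2)\nu(d\fs)>0$.
For $r\ge1\vee(2/\gamma)$, Minkowski's inequality gives
\[\|\Ht(\cT(\Pi))\|_r\le\int_0^\infty\Big\|\sup_kF_k(t)^\gamma\Big\|_r\,dt
\le\int_0^\infty e^{-bt/r}dt<\infty .\tag*{$\square$}\]

\end{document}
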